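\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\psd}[1]{{\underline{\bm{#1}}}}
\newcommand{\VQ}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{2-microlocal analysis of martingales without time change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Balan\c{c}a and Herbin showed that the pseudo \emph{2-microlocal frontier}
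  of a continuous local martingale can be read from that of its quadratic
  variation, almost surely at all times. We give a short proof of their
  theorem, in which one argument yields both the lower and the upper bound.
  It relies only on It\^o's formula, the maximal inequality and the
  Borel--Cantelli lemma, and requires no knowledge of Brownian paths. It also
  shows that a 2-microlocal estimate passes from either process to the other
  at the cost of a logarithmic factor.
\end{abstract}


\section{Introduction}

The local regularity of a sample path is commonly measured by its pointwise
and local H\"older exponents. The first one compares $f(u)$ with $f(t)$,
whereas the second one compares $f(u)$ with $f(v)$ for all $u,v$ close to $t$.
\emph{2-microlocal analysis} covers both points of view, through estimates of
the form
\[
  \abs{f(u)-f(v)} \leq C\abs{u-v}^{\sigma}\bigl(\abs{u-t}+\abs{v-t}\bigr)^{-s'}.
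\]
The best exponent $\sigma$, seen as a function of $s'$, is the pseudo
2-microlocal frontier $\Sigma_{f,t}$. The theory goes back to Bony
\cite{Bony}. Its formulation with increments comes from \cite{KLV} and
\cite{SLV}, and it was applied to stochastic processes by Herbin and L\'evy
V\'ehel \cite{HLV}.

For a continuous local martingale $M$, Balan\c{c}a and Herbin
\cite[Theorem 4.1]{BH} proved that almost surely, for all $t\in\R_+$,
\[
  \forall s'\geq-\psd{\alpha}_{M,t};\quad
  \Sigma_{M,t}(s')=\frac12\,\Sigma_{\VQ{M},t}(2s').
\]
Their proof, which is the only one we know of, writes $M$ as a time changed
Brownian motion on an enlarged probability space. The lower bound combines the
H\"older regularity of Brownian motion with an inequality for frontiers of
composed functions. The upper bound rests on a uniform lower estimate of
Brownian oscillations, followed by a study of extremal sequences in three
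cases. Both bounds use the continuity of the frontier, which is deduced from
the theory of classic 2-microlocal spaces. The two Brownian estimates could be
quoted from L\'evy's modulus of continuity and from the modulus of
non-differentiability of Cs\"org\H{o} and R\'ev\'esz \cite{CR}, but this only
moves that part of the work into those theorems.

We show here that none of these ingredients is needed. We regard
$\abs{M_u-M_v}$ and $\abs{\VQ{M}_u-\VQ{M}_v}^{1/2}$ as two pseudo-metrics, and
we compare them on a deterministic grid of intervals. The local martingales
\[
  \cosh(\lambda M)\,e^{-\lambda^2\VQ{M}/2}
  \qquad\text{and}\qquad
  \cos(M)\,e^{\VQ{M}/2}
\]
give the same tail bound in the two directions, so that the rest of the proof
is symmetric. We control an interval using only pairs of points which are far
apart in it, and therefore the sign of $s'$ plays no role. Finally, the loss
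in the comparison is a logarithm of $\abs{u-v}$. It leaves $s'$ unchanged,
which is why the continuity of the frontier is not required.

Section \ref{sec:prelim} contains the definitions and an elementary lemma on
the sign of the frontier. The theorem is proved in Section \ref{sec:mg}, which
ends with remarks on the origin of the tools.


\section{Preliminaries: Pseudo 2-microlocal analysis} \label{sec:prelim}

Let $f:\R_+\to\R$ be continuous and let $t\in\R_+$. For distinct $u,v\in\R_+$,
we set
\[
  r_t(u,v)=\abs{u-t}+\abs{v-t}
  \qquad\text{and}\qquad
  w_t^{\sigma,s'}(u,v)=\abs{u-v}^{\sigma}\,r_t(u,v)^{-s'}.
\]
Note that $r_t(u,v)\geq\abs{u-v}$. The symbol $O(\cdot)$ always refers to
$u,v\to t$ in $\R_+$, with $u\neq v$. We use the definitions of
\cite[Section 3]{BH}.

\begin{definition}[Pseudo 2-microlocal spaces and frontier]
  Let $s'\in\R$.
  \begin{enumerate}
    \item For $\sigma\geq0$, we write $f\in\psd{C}^{\sigma,s'}_t$ when
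    $\abs{f(u)-f(v)}=O\bigl(w_t^{\sigma,s'}(u,v)\bigr)$.
    \item For $\sigma<0$ and $m=-\lfloor\sigma\rfloor$, we write
    $f\in\psd{C}^{\sigma,s'}_t$ when the $m$-fold integral of $f-f(t)$, taken
    from $t$, belongs to $\psd{C}^{\sigma+m,s'}_t$.
  \end{enumerate}
  The pseudo 2-microlocal frontier is
  $\Sigma_{f,t}(s')=\sup\{\sigma\in\R : f\in\psd{C}^{\sigma,s'}_t\}$.
\end{definition}

The pseudo pointwise and local H\"older exponents are
\begin{align*}
  \psd{\alpha}_{f,t}
  &=\sup\bigl\{\alpha\geq0:\abs{f(u)-f(t)}=O(\abs{u-t}^\alpha)\bigr\},\\
  \widetilde{\psd{\alpha}}_{f,t}
  &=\sup\bigl\{\alpha\geq0:\abs{f(u)-f(v)}=O(\abs{u-v}^\alpha)\bigr\}
  =\Sigma_{f,t}(0).
\end{align*}
In \cite{BH}, the first one is expressed with the oscillation of $f$ on balls
centred at $t$, which is equivalent by the triangle inequality. The frontier
and the exponents may be equal to $+\infty$.

Negative values of $\sigma$ only appear in the next lemma, where they serve to
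include the endpoint $s'=-\psd{\alpha}_{f,t}$.

\begin{lemma} \label{lemma:sign}
  For every real $s'\geq-\psd{\alpha}_{f,t}$, we have $\Sigma_{f,t}(s')\geq0$.
\end{lemma}
\begin{proof}
  Let $\eps\in(0,1)$ and $\alpha=(-s'-\eps)\vee0$. Either $\alpha=0$ or
  $\alpha<\psd{\alpha}_{f,t}$, so that $\abs{f(u)-f(t)}=O(\abs{u-t}^\alpha)$.
  Since $\abs{u-v}\leq r_t(u,v)$ and $\alpha+\eps\geq-s'$,
  \[
    \int_u^v\bigl(f(y)-f(t)\bigr)\,\mathrm{d}y
    =O\bigl(\abs{u-v}\,r_t(u,v)^{\alpha}\bigr)
    =O\bigl(\abs{u-v}^{1-\eps}\,r_t(u,v)^{-s'}\bigr).
  \]
  Hence $f\in\psd{C}^{-\eps,s'}_t$ for all $\eps\in(0,1)$.
\end{proof}


\section{2-microlocal frontier of continuous martingales} \label{sec:mg}

We work on a filtered probability space satisfying the usual conditions. Our
goal is the following statement.

\begin{theorem}[Balan\c{c}a and Herbin \cite{BH}] \label{th:main}
  Let $M$ be a continuous local martingale. With probability one, for all
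  $t\in\R_+$,
  \begin{equation} \label{eq:main}
    \forall s'\geq-\psd{\alpha}_{M,t};\quad
    \Sigma_{M,t}(s')=\frac12\,\Sigma_{\VQ{M},t}(2s'),
  \end{equation}
  and
  \[
    \psd{\alpha}_{M,t}=\frac12\,\psd{\alpha}_{\VQ{M},t},
    \qquad
    \widetilde{\psd{\alpha}}_{M,t}=\frac12\,\widetilde{\psd{\alpha}}_{\VQ{M},t}.
  \]
\end{theorem}

We introduce two random pseudo-metrics on $\R_+$,
\[
  d_1(u,v)=\abs{M_u-M_v}
  \qquad\text{and}\qquad
  d_2(u,v)=\abs{\VQ{M}_u-\VQ{M}_v}^{1/2},
\]
and we measure an interval $I=[a,b]$ by $D_i(I)=\max_{y\in I}d_i(a,y)$. From
now on, $(i,j)$ stands for either $(1,2)$ or $(2,1)$. We compare $d_i$ and
$d_j$ first on a fixed interval, and then around all points at once.

\subsection{Comparison on a fixed interval}

Recall the maximal inequality (see \cite[Chapter II]{RY}): a non-negative
continuous local martingale $L$ with $L_0=1$, being a supermartingale,
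satisfies $\Prob(\sup_s L_s\geq c)\leq1/c$ for all $c>0$.

\begin{lemma} \label{lemma:tail}
  For every interval $I=[a,b]\subset\R_+$ and all $x,\lambda>0$,
  \[
    \Prob\bigl(D_i(I)\leq x,\ D_j(I)>\lambda x\bigr)\leq 2e^{-\lambda^2/2}.
  \]
\end{lemma}
\begin{proof}
  The process $N_s=(M_{(a+s)\wedge b}-M_a)/x$ is a continuous local martingale
  for the filtration $(\mathcal F_{a+s})_{s\geq0}$, with
  $\max_s\abs{N_s}=D_1(I)/x$ and $\max_s\VQ{N}_s=(D_2(I)/x)^2$. By It\^o's
  formula,
  \[
    Y=\cosh(\lambda N)\,e^{-\lambda^2\VQ{N}/2}
    \qquad\text{and}\qquad
    Z=\cos(N)\,e^{\VQ{N}/2}
  \]
  are local martingales starting from $1$. We stop $Z$ at its first zero, so
  that both are non-negative.
  \begin{enumerate}
    \item If $D_2(I)\leq x$ and $D_1(I)>\lambda x$, then $\VQ{N}\leq1$ at all
    times and $\abs{N}>\lambda$ at some time. Hence
    $\sup_s Y_s\geq\frac12e^{\lambda^2/2}$.
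    \item If $D_1(I)\leq x$ and $D_2(I)>\lambda x$, then
    $\cos(N)\geq\cos(1)>\frac12$ at all times and $\VQ{N}>\lambda^2$ at some
    time. Hence $Z$ is never stopped and
    $\sup_s Z_s\geq\frac12e^{\lambda^2/2}$.
  \end{enumerate}
  The maximal inequality, applied to $Y$ and to $Z$, gives the result.
\end{proof}

\subsection{Uniform comparison of increments}

\begin{proposition} \label{prop:transfer}
  There is an event $\Omega_0$ of probability one on which, for all
  $t\in\R_+$, $\sigma\geq0$, $s'\in\R$ and both choices of $(i,j)$,
  \[
    d_i(u,v)=O\bigl(w_t^{\sigma,s'}(u,v)\bigr)
    \quad\Longrightarrow\quad
    d_j(u,v)=O\Bigl(w_t^{\sigma,s'}(u,v)\sqrt{\log\tfrac{1}{\abs{u-v}}}\,\Bigr).
  \]
\end{proposition}
\begin{proof}
  For $n\geq1$, let $\mathcal I_n$ be the family of intervals
  $[k2^{-n},(k+2)2^{-n}]$, where $k\in\{0,\dotsc,4^n-1\}$. We apply Lemma
  \ref{lemma:tail} to every $I\in\mathcal I_n$, with $\lambda=2\sqrt n$ and
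  $x=2^{\ell}$, for all integers $\ell$ such that $\abs{\ell}\leq n^2$. As
  $\sum_n4^n(2n^2+1)e^{-2n}<\infty$, the Borel--Cantelli lemma gives an event
  $\Omega_0$ of probability one on which only finitely many of these events
  occur. Rounding $x$ up to a power of $2$, we obtain on $\Omega_0$, for all
  $n$ large enough,
  \begin{equation} \label{eq:grid}
    \forall I\in\mathcal I_n,\ \forall x\in[2^{-n^2},2^{n^2}];\quad
    D_i(I)\leq x\ \Longrightarrow\ D_j(I)\leq4\sqrt n\,x.
  \end{equation}

  We now fix $\omega\in\Omega_0$, $t$, $\sigma$ and $s'$, and we write $r=r_t$
  and $w=w_t^{\sigma,s'}$. Assume that $d_i\leq Cw$ near $t$, with $C>0$. Let
  $u<v$ be close to $t$, let $h=v-u$, and define $n$ by
  $2^{-n-1}<h\leq2^{-n}$. Taking $k=\lfloor2^nu\rfloor$, we get an interval
  $I=[a,b]\in\mathcal I_n$ which contains $u$ and $v$, and such that
  $2h\leq b-a\leq4h$. As $u,v\to t$, the integer $n$ tends to infinity and $I$
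  shrinks to $t$.

  Consider $y,z\in I$ with $\abs{y-z}\geq h$. The numbers $r(y,z)$ and
  $r(u,v)$ are both at least $h$ and differ by at most $8h$, so their ratio
  lies in $[\frac19,9]$. Since also $\abs{y-z}\leq4h$, we get
  \[
    d_i(y,z)\leq Cw(y,z)\leq Kw(u,v),
    \qquad\text{where } K=4^{\sigma}9^{\abs{s'}}C.
  \]
  Every $y\in I$ is at distance at least $h$ from $a$ or from $b$. Using
  $d_i(a,y)\leq d_i(a,b)+d_i(b,y)$ in the latter case, we obtain
  \[
    D_i(I)\leq x,\qquad\text{where } x=2Kw(u,v).
  \]
  Moreover, $2^{-n-1}<h\leq r(u,v)\leq1$ implies $\abs{\log_2x}=O(n)$. Thus
  \eqref{eq:grid} applies when $u$ and $v$ are close enough to $t$, and
  \[
    d_j(u,v)\leq2D_j(I)\leq8\sqrt n\,x\leq16K\,w(u,v)\sqrt{\log_2(1/h)}.
    \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $\omega\in\Omega_0$ and $t\in\R_+$. For $\sigma\geq0$, the estimate
$d_1=O(w_t^{\sigma,s'})$ means that $M\in\psd{C}^{\sigma,s'}_t$, and
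$d_2=O(w_t^{\sigma,s'})$ means that $\VQ{M}\in\psd{C}^{2\sigma,2s'}_t$. By
Proposition \ref{prop:transfer}, each of them implies the other one with
$\sigma$ replaced by any $\sigma'\in[0,\sigma)$. Taking suprema, we get
\begin{equation} \label{eq:positive}
  \forall s'\in\R;\quad
  \Sigma_{M,t}(s')\vee0=\frac12\bigl(\Sigma_{\VQ{M},t}(2s')\vee0\bigr).
\end{equation}

Next, suppose that $d_i(u,t)=O(\abs{u-t}^\alpha)$ for some $\alpha>0$. The
triangle inequality gives $d_i=O(w_t^{0,-\alpha})$. Proposition
\ref{prop:transfer}, with $v=t$, then yields $d_j(u,t)=O(\abs{u-t}^{\alpha'})$
for all $\alpha'<\alpha$. Hence
$\psd{\alpha}_{M,t}=\frac12\psd{\alpha}_{\VQ{M},t}$.

In particular, $s'\geq-\psd{\alpha}_{M,t}$ implies
$2s'\geq-\psd{\alpha}_{\VQ{M},t}$. For such $s'$, both frontiers in
\eqref{eq:positive} are non-negative by Lemma \ref{lemma:sign}, which proves
\eqref{eq:main}. The equality of local exponents is the case $s'=0$.
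\qed

\medskip

Proposition \ref{prop:transfer} is more precise than Theorem \ref{th:main},
since frontiers do not detect logarithmic factors. The following example shows
that its factor cannot be reduced in general.

\begin{example}
  For a Brownian motion $B$, we have $d_2=w_t^{1/2,0}$ for every $t$.
  Proposition \ref{prop:transfer} thus gives, almost surely around every $t$,
  \[
    \abs{B_u-B_v}=O\Bigl(\sqrt{\abs{u-v}\log\tfrac{1}{\abs{u-v}}}\,\Bigr).
  \]
  By L\'evy's theorem (see \cite[Chapter I]{RY}), this is the exact order of
  the modulus of continuity of $B$ on every non-degenerate compact interval.
\end{example}

\begin{remark}
  The tools used above are classical, and our contribution is the way they are
  combined. For $(i,j)=(2,1)$, Lemma \ref{lemma:tail} is Bernstein's
  exponential inequality (see \cite[Chapter IV]{RY}), and the cosine
  martingale is the usual device for exit times of an interval. Treating a
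  maximal function and a quadratic variation symmetrically, through their
  joint tails, is the idea behind the good-$\lambda$ inequalities of
  Burkholder and Gundy (\cite{BG}, \cite{Burkholder}). These are applied on
  short intervals $[t,t+h]$ by Armstrong and Ionescu \cite{AI}. The union
  bound over a grid follows the usual proof of L\'evy's modulus, and
  oscillations on enlarged dyadic intervals are standard in multifractal
  analysis (see e.g. \cite{Jaffard}, \cite{Seuret}).
\end{remark}

\begin{remark}
  The martingale property is only used in Lemma \ref{lemma:tail}. The time
  change method of \cite{BH} has a different scope: it is also applied there
  to time changed multifractional Brownian motion, a separate result which we
  do not consider.
\end{remark}


\begin{thebibliography}{99}

\bibitem{AI}
J.~Armstrong and A.~Ionescu.
It\^o stochastic differentials.
arXiv:2004.03419, 2020.

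\bibitem{BH}
P.~Balan\c{c}a and E.~Herbin.
2-microlocal analysis of martingales and stochastic integrals.
\emph{Stochastic Process. Appl.} 122 (2012), 2346--2382.
Numbering refers to arXiv:1107.6016.

\bibitem{Bony}
J.-M.~Bony.
Second microlocalization and propagation of singularities for semilinear
hyperbolic equations.
In \emph{Hyperbolic Equations and Related Topics (Katata/Kyoto, 1984)},
Academic Press, 1986, 11--49.

\bibitem{Burkholder}
D.~L.~Burkholder.
Distribution function inequalities for martingales.
\emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{BG}
D.~L.~Burkholder and R.~F.~Gundy.
Extrapolation and interpolation of quasi-linear operators on martingales.
\emph{Acta Math.} 124 (1970), 249--304.

\bibitem{CR}
M.~Cs\"org\H{o} and P.~R\'ev\'esz.
How small are the increments of a Wiener process?
\emph{Stochastic Process. Appl.} 8 (1979), 119--129.

\bibitem{HLV}
E.~Herbin and J.~L\'evy V\'ehel.
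Stochastic 2-microlocal analysis.
\emph{Stochastic Process. Appl.} 119 (2009), 2277--2311.

\bibitem{Jaffard}
S.~Jaffard.
Wavelet techniques in multifractal analysis.
In \emph{Fractal Geometry and Applications}, Proc. Sympos. Pure Math. 72,
Part 2, Amer. Math. Soc., 2004, 91--151.

\bibitem{KLV}
K.~M.~Kolwankar and J.~L\'evy V\'ehel.
A time domain characterization of the fine local regularity of functions.
\emph{J. Fourier Anal. Appl.} 8 (2002), 319--334.

\bibitem{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}, third edition.
Springer, 1999.

\bibitem{Seuret}
S.~Seuret.
On multifractality and time subordination for continuous functions.
arXiv:0804.1887, 2008.

\bibitem{SLV}
S.~Seuret and J.~L\'evy V\'ehel.
A time domain characterization of 2-microlocal spaces.
\emph{J. Fourier Anal. Appl.} 9 (2003), 473--495.

\end{thebibliography}

\end{document}
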